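# Strict local martingales under filtration shrinkage: the measure extension problem and the nature of the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optional projection of a positive local martingale onto a smaller filtration can acquire a drift. Larsson related this drift to an extension problem for the Föllmer measure and left the solvability of that problem open. We give a necessary and sufficient condition for solvability, in full generality. For a symmetric elliptic diffusion observed through a smooth nonlinear map, we determine, under a rank condition, when the drift vanishes, when it is singular and when it is absolutely continuous. For the inverse Bessel process we classify all real-analytic observations. Exactly three families create a drift, and in one of them the drift is a pure jump process.

## 1. Introduction and results

### 1.1 Setting

We use the framework of Larsson [L]. On $(\Omega,\mathcal G,P)$, let $\mathbb F\subset\mathbb G$ be the right-continuous modifications of standard systems $(\mathcal F_t^o)$ and $(\mathcal G^o_t)$, with $\mathcal G=\bigvee_t\mathcal G_t$. Nothing is completed. The σ-fields $\mathcal F^o_t,\mathcal G^o_t$ are countably generated, and $(\Omega,\mathcal G)$ is standard Borel once each atom is identified with a point [Pa, Ch. V]. We write $\mathbf E$ for expectation under $P$.

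Let $N$ be a strictly positive càdlàg $\mathbb G$-local martingale with $N_0=1$. Put $\tau_n=n\wedge\inf\{t\in\mathbb Q_+:N_t>n\}$ and $\tau=\lim_n\tau_n$. The *Föllmer measure* is the probability $Q_0$ on $\mathcal G_{\tau-}$ such that
$$Q_0(C\cap\{\sigma<\tau\})=\mathbf E[N_\sigma 1_C]\tag{1}$$
for all bounded stopping times $\sigma$ and all $C\in\mathcal G_\sigma$; see [F], [L, §2] and [PR, Prop. 2.3].

The optional projection $Z$ of $N$ onto $\mathbb F$ is a supermartingale. Write its Doob–Meyer decomposition as
$$Z=M-A,$$
where $M$ is a local martingale and $A$ is predictable and increasing, with $A_0=0$. Then $Z$ is a local martingale if and only if $A=0$. It is of class (DL) if and only if $M$ is a martingale.

**Extension problem** [L, Problem 1]. Find a probability $Q$ on $\mathcal G$ that extends $Q_0$ and is equivalent to $P$ on every $\mathcal F_t$.

When a solution exists, [L, Theorem 1] interprets the drift of $Z$ through the compensator of $\tau$.

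The main special case is the *path-space setting* of [L, §4]:

- $E$ is a locally compact Hausdorff space with a countable base.
- $\Omega$ consists of the right-continuous paths in $E\cup\{\Delta\}$ that are absorbed at the isolated point $\Delta$ and have left limits before the absorption time $\zeta$. We assume $P(\zeta=\infty)=1$.
- $\mathbb G$ is generated by the coordinate process $Y$.
- $\mathbb F$ is generated by $X=\pi(Y)$, where $\pi$ maps $E$ continuously into a metrizable space and $\pi(\Delta)=\Delta$.

### 1.2 What was known

Föllmer and Protter [FP] showed that $Z$ is a local martingale if $N$ is reduced by $\mathbb F$-stopping times. For $N=1/|Y|$, with $Y$ a Brownian motion in $\mathbb R^3$, they found that $A=0$ when two coordinates are observed. When one coordinate is observed, $A$ is an integral against local time.

Larsson [L] showed that the extension problem has no solution if $N$ is strict and $A=0$. He constructed a solution when $Y$ is Brownian motion, $\pi$ is linear, $N$ is a harmonic function of $Y$, and two moment bounds hold. He called the search for more general conditions "a major open problem". Assuming solvability, he also gave a sufficient condition for $A$ to be singular.

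Kardaras and Ruf computed $Z$ for sums of two squared Bessel processes of real dimensions [KR1], and studied projections of deflators [KR2]. Biagini, Mazzon and Perkkiö [BMP] studied changes of measure, using solvability of the extension problem as a hypothesis. Perkowski and Ruf [PR] treated extensions of $Q_0$ without the equivalence requirement. To my knowledge, no criterion for solvability was known, even in the linear Brownian case. Nor was there a classification of the drift for nonlinear observations.

### 1.3 New results

**Theorem A (solution of the extension problem).**

1. The extension problem has a solution if and only if $Q_0(B)=0$ for every $B\in\mathcal G_{\tau-}$ that is contained in a union $\bigcup_nC_n$ of $P$-null sets $C_n\in\mathcal F_n$.
2. In the path-space setting, for arbitrary $N$, it has a solution if and only if $Z$ is of class (DL) and $Y_{\tau-}$ exists in $E$, $Q_0$-a.s. on $\{\tau<\infty\}$. In that case there is a solution with $dQ/dP|_{\mathcal F_t}=M_t$ for all $t$.

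Next we determine the drift for diffusions. Let $E$ be a connected smooth manifold of dimension $q$. Let $\mathcal L$ be a smooth elliptic second-order operator with $\mathcal L1=0$, symmetric with respect to a smooth positive measure $m$. Assume that its diffusion, with laws $P_y$, does not explode. Let $p_t(y,z)>0$ be the heat kernel, and put $P=P_{y_0}$ and
$$G_t\nu(y)=\int_0^t\!\!\int p_s(y,z)\,\nu(dz)\,ds .$$
We consider local martingales of the form
$$N=u(Y),\qquad u=c+G_\infty\mu,\qquad c\ge0,\quad u(y_0)=1.\tag{2}$$
The process $u(Y)$ is a local martingale if, for instance, the *Riesz measure* $\mu$ is carried by a closed polar set not containing $y_0$. By the Riesz decomposition, (2) includes every $N$ considered in [L, §5].

Let $\pi:E\to\mathbb R^k$ be smooth. The observer also sees quadratic covariations, as is familiar in filtering [CKX]. Accordingly, let $\mathcal A$ be the smallest algebra that contains the constants and the components of $\pi$ and is closed under
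$$\Gamma(f,g)=\mathcal L(fg)-f\mathcal Lg-g\mathcal Lf .$$
The *observed rank* is $r(y)=\dim\{df(y):f\in\mathcal A\}$. Call $y$ *regular* if $r$ is constant near $y$. Since $r$ is bounded and lower semicontinuous, the regular points form a dense open set.

Every regular point lies in an *adapted chart*. This is a chart $(x,w):U\to V\times W$ onto a product of open balls in $\mathbb R^r\times\mathbb R^{q-r}$, extending to a neighbourhood of $\overline U$, such that $x_1,\dots,x_r\in\mathcal A$ and every $f\in\mathcal A$ depends only on $x$ in $U$.

A finite measure on $\mathbb R^r$ is uniquely the sum of three mutually singular parts:

- a part carried by a polar set;
- a Lebesgue-singular part that charges no polar set;
- an absolutely continuous part.

For $r\le1$ only the empty set is polar, and for $r=0$ only the third part occurs.

Suppose that $\mu$ is carried by the regular points. Write $\mu=\sum_j\mu_j$, with each $\mu_j$ finite and carried by an adapted chart. Split $\mu_j$ according to the three parts of $x_*\mu_j$, and sum over $j$. This gives
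$$\mu=\mu^{\rm pol}+\mu^{\rm s}+\mu^{\rm ac}.$$

**Theorem B (the drift under nonlinear observation).** Assume (2), with $\mu$ carried by the regular points. Then $A$ is continuous. If $A=A^{\rm s}+A^{\rm ac}$ is its pathwise Lebesgue decomposition, then for all $t$,
$$1-\mathbf EM_t=G_t\mu^{\rm pol}(y_0),\qquad \mathbf EA^{\rm s}_t=G_t\mu^{\rm s}(y_0),\qquad \mathbf EA_t^{\rm ac}=G_t\mu^{\rm ac}(y_0).$$
In particular, $Z$ is a local martingale if and only if $\mu=\mu^{\rm pol}$. The extension problem is solvable if and only if $\mu^{\rm pol}=0$. In that case, restarting the diffusion from $Y_{\tau-}$ at time $\tau$ gives a solution.

For linear observations every point is regular, so Theorem B settles Larsson's Brownian setting with no additional hypothesis.

**Corollary.** In (2), let $Y$ be Brownian motion in $\mathbb R^q$, and let $\pi$ be linear of rank $k$. Let $\nu$ be the image under $\pi$ of a finite measure equivalent to $\mu$.

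1. The extension problem is solvable if and only if $\nu$ charges no polar subset of $\mathbb R^k$. In particular it is always solvable for $k\le1$. The process $Z$ is a local martingale if and only if $\nu$ is carried by a polar set.
2. Suppose $\mu\neq 0$ has compact support, and $\mu(B(z,\rho))\asymp\rho^d$ for $z$ in the support and $\rho\le1$, where $d\le q-2$. For almost every orthogonal projection of rank $k$, we have $A=0$ if $d\le k-2$. The drift is nonzero and singular if $k-2<d<k$, and nonzero and absolutely continuous if $d>k$.

Finally, for the basic example we remove the rank condition altogether.

**Theorem C (all analytic observations).** Let $Y$ be Brownian motion in $\mathbb R^q$, $q\ge3$, with $|y_0|=1$, and let $N=|Y|^{2-q}$. Let $\pi:\mathbb R^q\to\mathbb R^k$ be real-analytic and nonconstant. Then $Z$ fails to be a local martingale in exactly three cases:

- **(a)** $\pi(y)=g(\langle e,y\rangle)$ for a unit vector $e$.
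- **(b)** $\pi(y)=g(\operatorname{dist}(y,L))$, where $L$ is an affine subspace of codimension at least $2$ and $0\notin L$.
- **(c)** $\pi(y)=g(\operatorname{dist}(y,L))$, where $L$ is a linear subspace of codimension exactly $3$ and $g$ is periodic.

In cases (a) and (b), $Z$ is of class (DL), and $A$ is continuous and singular. In case (c), $A$ is a pure jump process, and $Z$ is of class (DL) if and only if $\operatorname{dist}(y_0,L)\ge\ell/2$, where $\ell$ is the least period of $g$.

For example, the local time found by Föllmer and Protter disappears if the observation $Y^1$ is replaced by $Y^1+\varepsilon Y^1Y^2$, for any $\varepsilon\ne0$. Observing $\cos|Y|$ produces a pure jump drift when $q=3$ and no drift when $q\ge4$. Case (c) also shows that the regularity hypothesis in Theorem B cannot be dropped.

## 2. The exit measure

Let $\overline\Omega=(0,\infty)\times\Omega$, and let $\mathcal B$ be the Borel σ-field of $(0,\infty)$. The predictable σ-field $\mathcal P(\mathbb G)$ is generated by the sets $(s,t]\times C$ with $C\in\mathcal G_s$, and similarly for other filtrations. A set $H\subset\overline\Omega$ is *evanescent* if its section $\{t:(t,\omega)\in H\}$ is empty for $P$-a.e. $\omega$. We call $H$ *sparse* if this section is countable for $P$-a.e. $\omega$.

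For $H\in\mathcal P(\mathbb G)$ define
$$\Lambda(H)=Q_0\{\omega:\tau(\omega)<\infty,\ (\tau(\omega),\omega)\in H\}.$$
By (1), this finite measure is determined by
$$\Lambda((s,t]\times C)=\mathbf E[(N_s-N_t)1_C],\qquad C\in\mathcal G_s.\tag{3}$$
The first lemma goes back to Föllmer [F].

**Lemma 1.** There is an evanescent set $D\in\mathcal P(\mathbb F)$ such that
$$\Lambda(H\setminus D)=\mathbf E\int1_H\,dA,\qquad H\in\mathcal P(\mathbb F).\tag{4}$$
Consequently, $A=0$ if and only if an evanescent set in $\mathcal P(\mathbb F)$ carries $\Lambda$. Moreover, $Z$ is of class (DL) if and only if $\Lambda$ charges no such set. The latter holds whenever the extension problem is solvable.

*Proof.* Take increasing bounded $\mathbb F$-stopping times $\rho_n$ that reduce $M$, and let $\rho=\lim\rho_n$. Put $D=\bigcap_n\{t>\rho_n\}$. For $H=(s,t]\times C$ with $C\in\mathcal F_s$, formula (1) gives
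$$\Lambda(H\cap\,]\!]0,\rho_n]\!])=\mathbf E[1_C(Z_{s\wedge\rho_n}-Z_{t\wedge\rho_n})]=\mathbf E[1_C(A_{t\wedge\rho_n}-A_{s\wedge\rho_n})].$$
Letting $n\to\infty$ proves (4). It follows that
$$\Lambda\big(D\cap((0,t]\times\Omega)\big)=1-\mathbf EZ_t-\mathbf EA_t=1-\mathbf EM_t.$$
These two identities give the two equivalences. If $Q$ is a solution, then $Q(\rho\le n)=0$ for all $n$, so $\Lambda(D)\le Q(\rho<\infty)=0$. ∎

**Lemma 2.** Let $\widetilde\Lambda$ be a measure on $\mathcal B\otimes\mathcal G$ that extends $\Lambda$. Then
$$Q(C)=Q_0(C\cap\{\tau=\infty\})+\widetilde\Lambda((0,\infty)\times C)$$
is a probability extending $Q_0$, and
$$Q(C)=\mathbf E[N_t1_C]+\widetilde\Lambda((0,t]\times C),\qquad C\in\mathcal G_t.\tag{5}$$

*Proof.* We have $Q_0(\tau_n<\tau)=\mathbf EN_{\tau_n}=1$. So the predictable set $\bigcap_n\{\tau_n<t\le\tau\}$ carries $\Lambda$, and therefore $t=\tau(\omega)$ for $\widetilde\Lambda$-a.e. $(t,\omega)$. For $C\in\mathcal G_s$ this gives
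$$Q(C\cap\{\tau>s\})=Q_0(C\cap\{\tau=\infty\})+\Lambda((s,\infty)\times C)=Q_0(C\cap\{\tau>s\}).$$
These sets form a π-system that generates $\mathcal G_{\tau-}$ on the full-measure set $\{\tau>0\}$. Thus $Q$ extends $Q_0$, and (5) follows from (1). ∎

Let $\mathcal F_t^*$ consist of the sets in $\mathcal G_t$ that are $P$-a.s. equal to a set in $\mathcal F_t$. Call the sets in $\mathcal P(\mathbb F^*)$ *observable*.

**Lemma 3.** Every observable set differs from a set in $\mathcal P(\mathbb F)$ by a set that is both evanescent and $\Lambda$-null.

*Proof.* The sets with this property form a σ-field. By (3), it contains $(s,t]\times C$ for every $C\in\mathcal F_s^*$. ∎

Thus the criteria of Lemma 1 may be checked with observable sets.

## 3. Proof of Theorem A

By (1), every extension $Q$ of $Q_0$ satisfies $P\ll Q$ on each $\mathcal G_t$. So the only issue is whether $Q\ll P$ on each $\mathcal F_t$.

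### 3.1 Countably many marginal constraints

Fix probabilities $\nu_0,\nu_1,\dots$ on $[0,1]$. Call a subset of $[0,1]^{\{0,1,\dots\}}$ *small* if it is contained in $\bigcup_i\{x:x_i\in C_i\}$ for some $\nu_i$-null sets $C_i$.

For finitely many marginals, the next statement follows from Kellerer's duality theorem [K]; see [BGMS, Prop. 2.1]. We need infinitely many. The proof runs Choquet's capacitability argument while adding one constraint at each step.

**Proposition 4.** An analytic set $S$ that is not small carries a probability whose $i$-th marginal is absolutely continuous with respect to $\nu_i$ for every $i$.

*Proof.* For positive integers $k_0,\dots,k_n$ and a set $B$, define
$$\gamma_{k_0,\dots,k_n}(B)=\inf\sum_{i=0}^nk_i\int f_i\,d\nu_i .$$
The infimum is over Borel functions $f_i:[0,1]\to[0,1]$ that *cover* $B$, meaning that $\sum_if_i(x_i)\ge1$ for all $x\in B$ outside a small set.

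We use a compactness fact. Suppose $B_j\uparrow B$ and the tuple $f^j=(f_0^j,\dots,f^j_n)$ covers $B_j$. By weak compactness in $L^2$ and Mazur's lemma, there are convex combinations of $f^j,f^{j+1},\dots$ that converge $\nu_i$-a.e. in each coordinate $i$ as $j\to\infty$. Their limit covers every $B_j$, and hence covers $B$.

In particular the infimum is attained. Since $S$ is not small, we can fix $c$ with $0<c<\gamma_1(S)$. We also obtain the following.

> If $B_j\uparrow B$ and $\gamma_{k_0,\dots,k_n}(B)>c$, then $\gamma_{k_0,\dots,k_n,j}(B_j)>c$ for some $j$.

Indeed, otherwise there are covers $(f_0^j,\dots,f^j_{n+1})$ of $B_j$ with cost at most $c$. They satisfy $\int f^j_{n+1}d\nu_{n+1}\le c/j$. The last function of the limiting cover therefore vanishes a.e. and can be discarded. This gives $\gamma_{k_0,\dots,k_n}(B)\le c$, a contradiction.

Write $S=\varphi(\mathbb N^{\mathbb N})$ with $\varphi$ continuous. Starting from $k_0=1$, the displayed statement lets us choose $k_1,k_2,\dots$ recursively so that
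$$\gamma_{k_0,\dots,k_n}(S_n)>c,\qquad S_n=\varphi\{\alpha:\alpha_j\le k_j\text{ for }1\le j\le n\}.$$
The set $K=\varphi\{\alpha:\alpha_j\le k_j\text{ for all }j\}$ is a compact subset of $S$. By a diagonal subsequence argument, every open neighbourhood of $K$ contains $S_n$ for all large $n$.

Let $(f_i)$ be a finite family of nonnegative continuous functions. If $\sum_i f_i(x_i)>1$ on $K$, then $(f_i\wedge1)$ covers $S_n$ for large $n$, so $\sum_i k_i\int f_i\,d\nu_i>c$. By homogeneity, every such family satisfies
$$c\min_{x\in K}\sum_if_i(x_i)\le\sum_ik_i\int f_i\,d\nu_i .$$
Apply the minimax theorem on the compact convex set of probabilities on $K$. It yields one probability $\eta$ such that $c\int\sum_i f_i(x_i)\,d\eta\le\sum_i k_i\int f_i\,d\nu_i$ for all these families. The $i$-th marginal of $\eta$ is therefore at most $(k_i/c)\nu_i$. ∎

### 3.2 Proof of part 1

The condition is necessary, since a solution vanishes on $\bigcup_n C_n$. Assume now that it holds.

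Let $\mathcal H$ be generated by the sets $C\cap\{\tau>t\}$ with $t\in\mathbb Q_+$ and $C\in\mathcal G_t^o$. It is countably generated and agrees with $\mathcal G_{\tau-}$ on $\{\tau>0\}$. So it suffices to extend $Q_0|_{\mathcal H}$.

Choose $[0,1]$-valued random variables $\xi_0$ generating $\mathcal H$ and $\xi_n$ generating $\mathcal F^o_n$, for $n\ge1$. Let $\nu_0$ be the law of $\xi_0$ under $Q_0$, and $\nu_n$ the law of $\xi_n$ under $P$. Put $\xi=(\xi_n)_{n\geq 0}$. Let $\mathcal Q$ be the set of probabilities $Q'$ on $\mathcal G$ with $Q'\ll Q_0$ on $\mathcal H$ and $Q'\ll P$ on every $\mathcal F_n^o$.

Take $B\in\mathcal H$ with $Q_0(B)>0$. The analytic set $\xi(B)$ is not small. Otherwise $B$, with a $Q_0$-null set removed, would violate the hypothesis. Apply Proposition 4 to $\xi(B)$, and lift the resulting measure to $B$ by the Jankov–von Neumann selection theorem. This shows that $B$ carries an element of $\mathcal Q$.

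For $Q'\in\mathcal Q$, let $h$ be its density with respect to $Q_0$ on $\mathcal H$. Since $\mathcal Q$ is closed under countable mixtures, some $Q'$ maximizes $Q_0(h>0)$. The maximum is $1$, for otherwise we could mix $Q'$ with an element carried by $\{h=0\}$. Then $Q=h^{-1}\cdot Q'$ is a solution. ∎

### 3.3 Proof of part 2

Let $Q$ be a solution. Then $Z$ is of class (DL) by Lemma 1. Also $\{\zeta\le t\}\in\mathcal F_t$ is $P$-null, so $Q(\zeta=\infty)=1$. Hence $Y_{\tau-}$ exists in $E$, a.s. on $\{\tau<\infty\}$.

Conversely, assume both conditions. By Lemma 1, $\Lambda$ agrees on $\mathcal P(\mathbb F)$ with the finite measure $P(d\omega)\,dA_t(\omega)$, which is defined on all of $\mathcal B\otimes\mathcal G$. The σ-field $\mathcal P(\mathbb F)$ is countably generated, and its atoms are specified by $t$ and $X|_{[0,t)}$. Disintegration therefore gives a $\mathcal P(\mathbb F)$-measurable probability kernel $\kappa(t,\omega;d\omega')$ such that
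$$\int\Lambda(dt,d\omega)\int\kappa(t,\omega;d\omega')\,1_H(t,\omega')=\mathbf E\int1_H\,dA,\qquad H\in\mathcal B\otimes\mathcal G,$$
and such that $X(\omega')=X(\omega)$ on $[0,t)$ for $\Lambda\otimes\kappa$-a.e. $(t,\omega,\omega')$.

Let $\omega''$ equal $\omega$ on $[0,t)$ and $\omega'$ on $[t,\infty)$. Since $\omega(t-)$ exists in $E$ for $\Lambda$-a.e. $(t,\omega)$, we have $\omega''\in\Omega$ almost everywhere. The map $(t,\omega,\omega')\mapsto(t,\omega'')$ is $\mathcal P(\mathbb G)\otimes\mathcal G$-measurable. Let $\widetilde\Lambda$ be the image of $\Lambda\otimes\kappa$ under it.

Since $\omega''=\omega$ before $t$, the measure $\widetilde\Lambda$ extends $\Lambda$. Since $X(\omega'')=X(\omega')$ at all times, $\widetilde\Lambda((0,t]\times C)=\mathbf E[A_t1_C]$ for $C\in\mathcal F_t$. By (5), the measure $Q$ of Lemma 2 has density $Z_t+A_t=M_t$ on $\mathcal F_t$. ∎

## 4. Proof of Theorem B

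### 4.1 Bridges and polar sets

We use the following standard facts about the bridge from $y$ to $z$ of duration $t$ [FPY].

- For $s<t$, its law on $[0,s]$ has density $p_{t-s}(Y_s,z)/p_t(y,z)$ with respect to $P_y$.
- Given that initial piece, the remainder is the bridge from $Y_s$ to $z$.
- Its time reversal is the bridge from $z$ to $y$.

Let $P^{t,z}$ be the law of the bridge from $y_0$ to $z$ of duration $t$, followed by an independent diffusion started at $z$. For a σ-finite measure $\nu$ on $E$ and $H\in\mathcal B\otimes\mathcal G$, put
$$\Lambda^\nu(H)=\int_0^\infty dt\int\nu(dz)\,p_t(y_0,z)\,P^{t,z}\{\omega:(t,\omega)\in H\}.\tag{6}$$
Then $\Lambda^m=dt\otimes P$, and
$$\Lambda^\nu((s,t]\times C)=\mathbf E[1_C\,G_{t-s}\nu(Y_s)],\qquad C\in\mathcal G_s.\tag{7}$$
Since $G_{t-s}\mu(Y_s)=N_s-\mathbf E[N_t\mid\mathcal G_s]$, comparison with (3) shows that **$\Lambda^\mu$ extends $\Lambda$**. These measures and $P$ are carried by continuous paths, and from now on we consider only such paths.

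For $f\in\mathcal A$, the process $f(Y)$ is $\mathbb F^*$-adapted. Indeed, if $f(Y)$ and $g(Y)$ are adapted, then so is their covariation $\int_0^\cdot\Gamma(f,g)(Y_s)\,ds$, and so is its left derivative.

A Borel set is polar for our diffusion if and only if, in each chart, its compact subsets have zero $H^1$-capacity [FOT, §§4.1–4.2]. So in a chart the polar sets are those of Brownian motion. We need two consequences.

**(P1)** If $S\subset\mathbb R^r$ is polar, so is $S\times\mathbb R^{q-r}$. This follows by projecting Brownian motion.

**(P2)** If $B\subset\mathbb R^r\times\mathbb R^{q-r}$ is compact and polar, then the slice $\{x:(x,w)\in B\}$ is polar for a.e. $w$. To see this, take smooth $\phi_n\ge1$ on $B$ with $\sum_n\|\phi_n\|^2_{H^1}<\infty$. By Fubini's theorem, $\|\phi_n(\cdot,w)\|_{H^1}\to0$ for a.e. $w$.

**Lemma 5.** If $\nu$ is finite and charges no polar subset of $E$, then $\Lambda^\nu$ charges no sparse set in $\mathcal B\otimes\mathcal G$.

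*Proof.* By the Revuz correspondence [FOT, Theorems 2.2.4 and 5.1.6], we can write $\nu=\sum_n\nu_n$, where for each $n$ there is a continuous additive functional $K^n$ with $\mathbf E_yK_t^n=G_t\nu_n(y)<\infty$ for all $y$ and $t$. We claim that
$$\Lambda^{\nu_n}(H)=\mathbf E\int1_H\,dK^n ,$$
which is the Palm formula of [FPY]. It holds for predictable $H$ by (7) and the Markov property. For general $H$, neither side changes when $1_H$ is replaced by its predictable projection. That projection is obtained by integrating the path after time $t$ against $P_{Y_t}$. This proves the claim, and the lemma follows because $K^n$ is continuous. ∎

### 4.2 The observer cannot locate a point within a leaf

The next lemma is the main step. Its proof adapts coupling by change of measure [Wa] so that the two coupled paths produce the same observation.

**Lemma 6.** Let $z,z'$ lie in an adapted chart $U$, with $x(z)=x(z')$. Then $P^{t,z}$ and $P^{t,z'}$ are equivalent on $\mathcal F_\infty$ for every $t>0$.

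*Proof.* Put $\Xi_s=(X|_{[0,s]},Y_s)$. We first prove that
$$P_z\sim P_{z'}\quad\text{on }\sigma(\Xi_s),\qquad s>0.\tag{8}$$

Identify $U$ with $V\times W$. In $U$ the diffusion solves $dY=\sigma(Y)\,dB+b(Y)\,dt$, where $\sigma$ is the lower triangular Cholesky factor of the diffusion matrix. The upper left $r\times r$ block of that matrix has entries $\Gamma(x_i,x_j)\in\mathcal A$. Hence *the first $r$ rows of $\sigma$ depend only on $x$*.

Extend $\sigma$ and $b$ to $\mathbb R^q$ by composing with the nearest-point projection onto $\overline V\times\overline W$. This preserves the property of the first $r$ rows. The extended coefficients are bounded and Lipschitz, and $\sigma^{-1}$ is bounded. Let $\overline Y$ solve the extended equation from $z$.

Fix $\varepsilon<s$ and put $\phi(t)=1-t/\varepsilon$. On $[0,\varepsilon]$ solve
$$d\eta_t=\frac{\sigma(\overline Y_t+\phi(t)\eta_t)-\sigma(\overline Y_t)}{\phi(t)}\,dB_t,\qquad\eta_0=z'-z.$$
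By the property of the first $r$ rows, this is an equation in the subspace $\{0\}\times\mathbb R^{q-r}$. Its coefficient vanishes at $\eta=0$ and is Lipschitz in $\eta$, uniformly in $t<\varepsilon$ and in $\varepsilon$. So the solution is continuous on the closed interval $[0,\varepsilon]$, and $\sup_{t\le\varepsilon}|\eta_t-\eta_0|^2$ has expectation $O(\varepsilon)$.

Set $Y'=\overline Y+\phi\eta$. This process starts at $z'$, has the same $x$-component as $\overline Y$, and satisfies $Y'_\varepsilon=\overline Y_\varepsilon$. Moreover,
$$dY'_t=\sigma(Y'_t)\,dB_t+\big(b(\overline Y_t)-\eta_t/\varepsilon\big)\,dt .$$

Let $O_\varepsilon$ be the event that, on $[0,\varepsilon]$, both $\overline Y$ and $Y'$ stay in $U$ and $|\eta-\eta_0|<1$. The segment $[z,z']$ is a compact subset of $U$, so $\Pr(O_\varepsilon)\to1$ as $\varepsilon\to0$. On $O_\varepsilon$ we have $\Xi_\varepsilon(\overline Y)=\Xi_\varepsilon(Y')$.

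Apply Girsanov's theorem up to the time when $|\eta-\eta_0|$ reaches $1$. It shows that the law of $Y'$, restricted to $O_\varepsilon$, is absolutely continuous with respect to $P_{z'}$. Thus, for every measurable set $S$,
$$P_{z'}(\Xi_\varepsilon\in S)=0\quad\Longrightarrow\quad P_z(\Xi_\varepsilon\in S)\le1-\Pr(O_\varepsilon).$$

Now let $C\in\sigma(\Xi_s)$ with $P_{z'}(C)=0$. By the Markov property, $P_y(C\mid\mathcal G_\varepsilon)=h(\Xi_\varepsilon)$ for a function $h$ that does not depend on $y$. Taking $S=\{h>0\}$ gives $P_z(C)\le1-\Pr(O_\varepsilon)$, and so $P_z(C)=0$. By symmetry, (8) follows.

By (8) and the Markov property, $X$ has equivalent laws under $P_z$ and $P_{z'}$. By (8) with $s=t/2$ and the first two bridge properties, $X|_{[0,t]}$ has equivalent laws under the bridges from $z$ and from $z'$ to $y_0$. Under $P^{t,z}$, the reversed past and the future at time $t$ are independent. They are, respectively, such a bridge and a diffusion started at $z$. The lemma follows. ∎

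**Proposition 7.** Let $\nu$ be a finite measure carried by an adapted chart.

1. If $x_*\nu$ charges no polar set, then $\Lambda^\nu$ charges no sparse set in $\mathcal B\otimes\mathcal F_\infty$.
2. If $x_*\nu$ is absolutely continuous, then $\Lambda^\nu\ll dt\otimes P$ on $\mathcal B\otimes\mathcal F_\infty$.
3. If $x_*\nu$ is carried by a Lebesgue-null Borel set $S$, then $\Lambda^\nu$ is carried by an observable $dt\otimes P$-null set. If $S$ is polar, this set can be taken evanescent.

*Proof.* Spread $\nu$ along the leaves by putting $\nu'=(x_*\nu)\otimes\mathrm{Leb}_W$. Let $H\in\mathcal B\otimes\mathcal F_\infty$. By Lemma 6, whether the integrand in (6) vanishes depends only on $t$ and $x(z)$. Therefore
$$\Lambda^\nu\sim\Lambda^{\nu'}\quad\text{on }\mathcal B\otimes\mathcal F_\infty .$$
In case 1, $\nu'$ charges no polar set, by (P2) and inner regularity, so Lemma 5 applies. In case 2, $\nu'\ll m$, so $\Lambda^{\nu'}\ll dt\otimes P$.

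For case 3, recall that the functions $x_i\in\mathcal A$ are defined on all of $E$. Put
$$\widetilde S=\{y\in E:\ x(y)\in S,\ \det(\Gamma(x_i,x_j)(y))_{i,j}>0\}.$$
The set $\{(t,\omega):Y_t(\omega)\in\widetilde S\}$ is observable and carries $\Lambda^\nu$. Near any point of $\widetilde S$, the map $x$ extends to a chart, and in that chart $\widetilde S\subset S\times\mathbb R^{q-r}$. Hence $m(\widetilde S)=0$. If $S$ is polar, then so is $\widetilde S$, by (P1). ∎

### 4.3 Conclusion

Write $\Lambda^\mu=\Lambda^{\rm pol}+\Lambda^{\rm s}+\Lambda^{\rm ac}$ according to the decomposition of $\mu$. By Proposition 7 and Lemma 3, an evanescent set $D'\in\mathcal P(\mathbb F)$ carries $\Lambda^{\rm pol}$. The other two measures charge no sparse set in $\mathcal B\otimes\mathcal F_\infty$. Applying (4) to $H\setminus D'$ gives
$$\mathbf E\int1_H\,dA=\Lambda^{\rm s}(H)+\Lambda^{\rm ac}(H),\qquad H\in\mathcal P(\mathbb F).$$
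The set of jumps of $A$ is predictable and sparse, so $A$ is continuous.

Again by Proposition 7 and Lemma 3, a $dt\otimes P$-null set $H_0\in\mathcal P(\mathbb F)$ carries $\Lambda^{\rm s}$. Also $\Lambda^{\rm ac}=a\cdot(dt\otimes P)$ on $\mathcal P(\mathbb F)$ for some predictable process $a$. A predictable increasing process is determined by its measure on $\mathcal P(\mathbb F)$. Therefore
$$A^{\rm s}=\int1_{H_0}\,dA,\qquad A^{\rm ac}=\int a_t\,dt,$$
and these processes have measures $\Lambda^{\rm s}$ and $\Lambda^{\rm ac}$. This gives the formulas for their expectations. The formula for $\mathbf EM_t$ follows from $1-\mathbf EZ_t=G_t\mu(y_0)$.

If the extension problem is solvable, then $M$ is a martingale by Lemma 1, so $\mu^{\rm pol}=0$. Conversely, suppose $\mu^{\rm pol}=0$, and apply Lemma 2 with $\widetilde\Lambda=\Lambda^\mu$. By (6), the resulting $Q$ restarts the diffusion from $Y_{\tau-}$. If $C\in\mathcal F_t$ is $P$-null, then $(0,t]\times C$ is sparse, so $Q(C)=0$ by (5). This proves Theorem B. ∎

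*Proof of the Corollary.* For linear $\pi$, the algebra $\mathcal A$ consists of the polynomials in $\pi$. So every point is regular, with $r=k$, and part 1 follows from Theorem B.

For part 2, the projected support has finite $d$-dimensional Hausdorff measure. It is therefore polar if $d\le k-2$, and Lebesgue-null if $d<k$. The measure $\mu$ has finite $s$-energy for every $s<d$. By the projection theorems of Marstrand, Kaufman and Mattila [Ma, Ch. 9], almost every projection of $\mu$ has finite $s$-energy for $s<\min(d,k)$, and is absolutely continuous if $d>k$. Finally, for $k\ge2$, a measure with finite $s$-energy for some $s>k-2$ charges no polar set. Now apply Theorem B. ∎

**Remark (illusory arbitrage).** In the linear case $\mathbb F$ is a Brownian filtration, so $\int1_{H_0}\,dM=0$. Thus $-\int1_{H_0}\,dZ=A^{\rm s}$. An investor who regards $Z$ as a price therefore perceives a nonzero increasing profit whenever $\mu^{\rm s}\ne0$.

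## 5. Proof of Theorem C

Here $\mu$ is a multiple of $\delta_0$, so $\Lambda$ is a mixture over $t$ of the laws $P^{t,0}$. Under $P^{t,0}$, the reversed path $(Y_{t-s})_{s\le t/2}$ has a law equivalent to that of Brownian motion started at $0$. All elements of $\mathcal A$ are analytic. Let $r^*=\max_yr(y)\ge1$.

### Step 1. If $r^*\ge2$, then $Z$ is a local martingale

The zero set of a nonzero analytic function $f$ on a connected manifold is covered by countably many analytic hypersurfaces. Indeed, in local coordinates it lies in $\bigcup_\alpha\{\partial^\alpha f=0,\ d\,\partial^\alpha f\ne0\}$. So we can cover $\{\pi=\pi(0)\}$ by hypersurfaces $\Sigma_1,\Sigma_2,\dots$, each of the form $\{s=0\}$ in an analytic chart $(s,w)$ onto a product of balls.

Fix one such $\Sigma$. The order of vanishing along $\Sigma$ defines a valuation $v$ on quotients of analytic functions in the chart. In particular it is defined on the fraction field $\mathcal K$ of $\mathcal A$. If $F=f_1/f_2\in\mathcal K$ has $v(F)=0$, write $f_i=s^a\tilde f_i$ with $\tilde f_i|_\Sigma\not\equiv0$. The *trace* of $F$ is $\tilde f_1/\tilde f_2$ on $\Sigma\setminus\{\tilde f_2=0\}$.

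*Claim: some $F\in\mathcal K$ with $v(F)=0$ has a nonconstant trace.*

Suppose not. Then every $F\in\mathcal K$ with $v(F)\ge0$ satisfies $v(F-c)>0$ for some real $c$. Since $\pi$ is nonconstant, there is a nonzero $\phi\in\mathcal K$ of least positive valuation. Then $F=c+\phi F_1$ with $v(F_1)\ge0$. Iterating gives
$$F=\mathrm{poly}_n(\phi)+\phi^nF_n,\qquad v(F_n)\ge0,$$
where $\mathrm{poly}_n$ is a real polynomial. So the coefficients of $dF\wedge d\phi=\phi^n\,dF_n\wedge d\phi$ have valuation at least $n$ for every $n$, and they vanish identically. Since $\phi$ is nonconstant, $df\wedge df'\equiv0$ for all $f,f'\in\mathcal A$. This contradicts $r^*\ge2$ and proves the claim.

Choose such a function $F^{(j)}$ for each $\Sigma_j$, and set it equal to $-\infty$ where its denominator vanishes. Put
$$\Psi_j(t)=\limsup_{t'\uparrow t}F^{(j)}(Y_{t'}).$$
Since $F^{(j)}$ is lower semicontinuous, the limsup can be taken along rational $t'$. So $\Psi_j$ is $\mathbb F^*$-predictable. By Blumenthal's zero–one law for the reversed path, $\Psi_j(t)=c_j$ holds $P^{t,0}$-a.s., with a constant $c_j\in[-\infty,\infty]$ that does not depend on $t$. Hence the observable set
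$$H=\{X_t=\pi(0)\}\cap\bigcap_j\{\Psi_j(t)=c_j\}$$
carries $\Lambda$.

The points of $\Sigma_j$ where the trace is undefined or equals $c_j$ lie in the zero set of a nonzero analytic function on $\Sigma_j$. They are therefore covered by countably many submanifolds of codimension $2$ in $\mathbb R^q$, and so form a polar set.

Under $P$, almost surely, $Y$ avoids these polar sets at all positive times, and avoids every $\Sigma_j$ at positive rational times. On this event, suppose $X_t=\pi(0)$ with $t>0$. Then $Y_t\in\Sigma_j$ for some $j$, and $\Psi_j(t)$ equals the trace at $Y_t$, which differs from $c_j$. So $H$ is evanescent, and $A=0$ by Lemmas 1 and 3.

### Step 2. If $r^*=1$, then $\pi$ is planar or cylindrical

Take a component $f$ of $\pi$ and a point where $df\ne0$. Near this point, $\pi$ and $|\nabla f|^2$ are analytic functions of $f$. Reparametrizing $f$, we find that locally $\pi=h(\delta)$, where $\delta$ is analytic, vanishes at the chosen point, and satisfies $|\nabla\delta|=1$.

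Let $\Sigma$ be a small connected piece of $\{\delta=0\}$, with unit normal $\mathbf n=\nabla\delta$. The gradient lines of $\delta$ are straight, so
$$\pi(y+s\mathbf n(y))=h(s),\qquad y\in\Sigma,$$
for small $s$. The left side is analytic in $s\in\mathbb R$, so $h$ extends analytically to $\mathbb R$. Let $\kappa_i(y)$ be the eigenvalues of $d\mathbf n$ on the tangent space of $\Sigma$. Then
$$(\Delta\pi)(y+s\mathbf n(y))=h''(s)+h'(s)\sum_i\frac{\kappa_i(y)}{1+s\kappa_i(y)} .$$
This holds for small $s$, and hence as an identity of meromorphic functions of $s\in\mathbb R$.

The left side has no poles. If $\kappa_i(y)\neq0$, the sum has a pole at $s=-1/\kappa_i(y)$, with residue equal to the multiplicity of $\kappa_i(y)$. So $h'(-1/\kappa_i(y))=0$. Since $h'$ has only countably many zeros, the ordered principal curvatures take countably many values. They are continuous, so they are constant.

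By the theorem of Levi-Civita and Segre [CR, Ch. 3], a connected hypersurface of $\mathbb R^q$ with constant principal curvatures is an open piece of a hyperplane, a sphere or a spherical cylinder. So, locally, $\pi$ is a function of $\langle e,y\rangle$, or of $\operatorname{dist}(y,L)$ for an affine subspace $L$ of codimension $n\ge2$. By analytic continuation the same holds on all of $\mathbb R^q$. In the second case, restricting $\pi$ to a line normal to $L$ shows that $g$ extends to an even analytic function on $\mathbb R$.

### Step 3. Cases (a) and (b)

Here $\mathbb F$ is contained in the filtration generated by $\pi'(Y)$, where $\pi'(y)=\langle e,y\rangle$ or $\pi'(y)=\operatorname{dist}(y,L)^2$. For $\pi'$ the origin is a regular point of rank $1$. By Proposition 7(1), applied to $\pi'$, the measure $\Lambda$ charges no sparse set in $\mathcal P(\mathbb F)$.

By Lemma 1, $Z$ is of class (DL), and $A$ is continuous and nonzero. It is singular because the $dt\otimes P$-null set $\{X_t=\pi(0)\}$ carries $\Lambda$.

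### Step 4. The case $0\in L$: what is observed

Put $R=\operatorname{dist}(Y,L)$, which is a Bessel process of dimension $n$ under $P$. Let $\Pi$ be the group of periods of $g$, so that $\Pi=\{0\}$ or $\Pi=\ell\mathbb Z$. Put $\theta(\rho)=\operatorname{dist}(\rho,\Pi)$ and $\Theta=\theta(R)$. Then $X=g(\Theta)$. We show that, conversely, $\Theta$ is $\mathbb F^*$-adapted.

Identify the elements of $\mathcal A$ with even analytic functions of the radius, so that $\Gamma(\phi,\psi)=\phi'\psi'$. Let $g_1$ be a nonconstant component of $g$. Suppose that $\mathcal A$ does not separate $\rho_1$ from $\rho_2$, and that $g_1'(\rho_1)\ne0$. Let $\rho_i(t)$ solve $\dot\rho=g_1'(\rho)$ with $\rho_i(0)=\rho_i$. For $\phi\in\mathcal A$,
$$\frac d{dt}\phi(\rho_i(t))=\Gamma(g_1,\phi)(\rho_i(t)).$$
So $\phi(\rho_1(t))$ and $\phi(\rho_2(t))$ have the same Taylor series at $0$, and they agree for small $t$.

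Taking $\phi=(g_1')^2$ gives $\dot\rho_2=\pm\dot\rho_1$, with a fixed sign. Taking for $\phi$ the components of $g$ then gives
$$g(\rho_1+s)=g(\rho_2\pm s)=g(\pm\rho_2+s)$$
for small $s$, and hence for all $s$. Thus $\rho_1\mp\rho_2\in\Pi$, that is, $\theta(\rho_1)=\theta(\rho_2)$.

Therefore a countable spanning set of $\mathcal A$ separates the points of $\theta(\mathbb R)\cap\{g_1'\ne0\}$. The inverse map is Borel by the Lusin–Souslin theorem. Since $g_1'(R_t)\ne0$ a.s. for each $t>0$, the process $\Theta$ is $\mathbb F^*$-adapted.

If $\Pi=\{0\}$, the set $\{R_t=0\}$ is observable and evanescent, and it carries $\Lambda$. So $A=0$. From now on let $\Pi=\ell\mathbb Z$.

### Step 5. Periodic $g$ and $n\ne3$

Let $H_1$ be the set of $(t,\omega)$ such that $\Theta_t=0$ and $\Theta>0$ on some interval $(t-\varepsilon,t)$. It is observable and sparse, and it carries $\Lambda$. Consider the $\mathbb F^*$-predictable process
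$$\Phi_t=\limsup_{\varepsilon\downarrow0}\frac1{\log(1/\varepsilon)}\int_\varepsilon^t\frac{\Theta_{t-s}^2}{s^2}\,ds .$$
If $B$ is an $n$-dimensional Brownian motion started at $0$, then $\int_\varepsilon^1|B_s|^2s^{-2}\,ds\sim n\log(1/\varepsilon)$ a.s. This is the ergodic theorem for the Ornstein–Uhlenbeck process $e^{s/2}B_{e^{-s}}$. Hence $\Phi=n$ holds $\Lambda$-a.e.

Under $P$, the process $R$ does not vanish at positive times. So every time in the section of $H_1$ is the first hitting time of a level $j\ell$, $j\ge1$, after some rational time. Away from $0$, the law of $R$ is locally equivalent to that of linear Brownian motion. By Williams' theorem [Wi], the distance of a Brownian motion from a level, reversed from the first hitting time, is a three-dimensional Bessel process from $0$ run until a last passage time. Thus, $P$-a.s., $\Phi_t=3$ at all times in the section of $H_1$.

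If $n\ne3$, the observable set $H_1\cap\{\Phi=n\}$ is therefore evanescent and carries $\Lambda$. So $A=0$.

### Step 6. Periodic $g$ and $n=3$

By (4) and Lemma 3, $dA$ is carried by the sparse set $H_1$. So $A$ is a pure jump process. Put
$$J=\{(t,\omega):R_s=\ell/2\text{ for some }0<s<t\}.$$
We claim that the set $D$ of Lemma 1 satisfies
$$\Lambda(D\cap J)=0.\tag{9}$$

Fix a rational $a>0$. Let $\widetilde P$ be the law of a real process, still denoted $R$, which has its $P$-law up to time $a$ and then continues as a linear Brownian motion. Let $T$ be its first zero after $a$. We use two classical facts [Wi], [RY, Ch. VI, XI].

- Brownian motion from a positive point, conditioned on its first hitting time of $0$, is a three-dimensional Bessel bridge, and that hitting time has a positive density. Hence the $\Lambda$-law of $(t,R|_{[0,t]})$ on $\{t>a\}$ is equivalent to the $\widetilde P$-law of $(T,R|_{[0,T]})$.
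- The three-dimensional Bessel process is an $h$-transform of Brownian motion killed at $0$. Hence, for $s>a$, the $\widetilde P$-law of $R|_{[0,s]}$ on $\{T>s\}$ is equivalent to its $P$-law.

Membership of $(t,\omega)$ in $D$ is a Borel condition on $t$ and $\Theta|_{[0,t)}$, so it makes sense under $\widetilde P$. Since $D$ is evanescent, the second fact shows that, $\widetilde P$-a.s., no time $t<T$ satisfies this condition.

Let $\sigma_a$ be the first visit of $R$ to $\ell/2$ after $a$, and replace $R$ by $\ell-R$ after $\sigma_a$. This reflection preserves $\widetilde P$ and leaves $\Theta$ unchanged. On the event
$$\{\sigma_a<T,\ R<\ell\text{ on }[\sigma_a,T]\},$$
the reflected path is positive on $[a,T]$, so $T$ precedes its first zero after $a$. Therefore, a.s. on this event, the time $T$ does not satisfy the condition defining $D$. By the first fact,
$$\Lambda\big(D\cap\{\sigma_a<t,\ R<\ell\text{ on }[\sigma_a,t]\}\big)=0 .$$
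For $\Lambda$-a.e. point of $J$, the condition in braces holds for some rational $a$: take $a$ just before the last visit to $\ell/2$ preceding $t$. This proves (9).

Since $\Lambda(J)>0$, equations (9) and (4) give $A\ne0$. If $R_0\ge\ell/2$, then $J$ carries $\Lambda$, so $\Lambda(D)=0$ and $Z$ is of class (DL). If $R_0<\ell/2$, consider the observable set
$$\{\Theta_t=0,\ \sup_{s\le t}\Theta_s<\ell/2\}.$$
It has positive $\Lambda$-measure, and it is evanescent because $R_t=0$ on it. So $Z$ is not of class (DL). This completes the proof of Theorem C. ∎
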